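\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tail}{\mathscr{T}}

\title{The Differential Entropy of Mixtures:\\ Elementary Proofs of Two Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Melbourne, Talukdar, Bhaban, Madiman and Salapaka proved two bounds on the
concavity deficit of the entropy of a mixture: an upper bound in terms of total
variation, and a lower bound for well separated components with log-concave
noise. This article gives short, self-contained proofs of both. The upper bound
follows from a single use of the weighted arithmetic--geometric mean inequality.
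The lower bound follows from Gibbs' inequality, a comparison of volumes, and the
submultiplicativity of log-concave tails. The second argument needs no
concentration of information, and it improves the error term from order
$\sqrt{\delta}$ to order $\delta\log(1/\delta)$, where $\delta$ is the tail
probability of the noise. An application to Gaussian channels is included.
\end{abstract}

\section{Introduction}

A mixture density $f=\sum_i p_if_i$ describes an observation $Z$ drawn from
$f_i$ after a hidden label $X$ has taken the value $i$, which it does with
probability $p_i$. The output of a noisy channel with discrete input is a
typical example. The differential entropy $h(f)=-\int f\log f$ is seldom
available in closed form, even when every $h(f_i)$ is. One therefore studies the
\emph{concavity deficit}, whose classical bounds are
\[
  0\le h(f)-\sum_i p_ih(f_i)\le H(p):=\sum_i p_i\log\frac1{p_i}.
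\]
Melbourne, Talukdar, Bhaban, Madiman and Salapaka \cite{MTBMS} refined both
sides. Our purpose is to give simpler proofs of their two main theorems.

The first uses the total variation distance
$\|u-v\|_{TV}=\frac12\int|u-v|=\int(u-v)_+$ between densities. We state it on
$\R^d$ and prove it on any $\sigma$-finite measure space.

\begin{thm}[{\cite[Theorem I.1]{MTBMS}}]\label{thm:tv}
Let $f=\sum_i p_if_i$ be a finite or countable mixture of densities on $\R^d$,
and let $\tilde f_i=\sum_{j\ne i}\frac{p_j}{1-p_i}f_j$. Then
\[
  h(f)-\sum_i p_ih(f_i)\le \mathcal T_f\,H(p),
  \qquad \mathcal T_f:=\sup_i\|f_i-\tilde f_i\|_{TV}.
\]
\end{thm}

The proof in \cite{MTBMS} adapts a quantum argument of Audenaert \cite{Aud}. It
differentiates a skew relative entropy in its parameter, bounds the resulting
skew $\chi^2$-divergence, and integrates. The proof below consists of
integrating the logarithm of the pointwise inequality
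\begin{equation}\label{eq:intro}
  f\ \ge\ f_i\,p_i^{(1-\tilde f_i/f_i)_+},
\end{equation}
which is an instance of the arithmetic--geometric mean inequality.

The second theorem concerns components that are distorted copies of one random
vector $W$. Write $B_\lambda$ for the closed centered ball of radius $\lambda$,
$\omega_d$ for the volume of $B_1$, and $\tail(t)=\PP(|W|>t)$. A bijection of
$\R^d$ is \emph{$L$-bi-Lipschitz} if it and its inverse are both $L$-Lipschitz.

\begin{thm}[{\cite[Theorem I.2]{MTBMS}}]\label{thm:sep}
Let $W$ have a spherically symmetric log-concave density $\varphi$ on $\R^d$.
Given $X=i$, let $Z$ have the law of $T_i(W)$, where each $T_i$ is
$\sqrt\tau$-bi-Lipschitz and $\tau\ge1$. Put $T_{ij}=T_i^{-1}\circ T_j$, and
suppose that $\lambda>0$ satisfies
$T_{ij}(B_\lambda)\cap T_{kj}(B_\lambda)=\emptyset$ for all $j$ and all
$k\ne i$. Then
\[
  h(Z)-h(Z|X)\ge H(X)-\tail(\lambda)\bigl(1+h(W)\bigr)
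  -\tail^{1/2}(\lambda)\bigl(\sqrt d+K(\varphi)\bigr),
\]
where
\[
  K(\varphi)=\tail^{1/2}(\lambda)
  \log\Bigl[\tau^d\Bigl(\|\varphi\|_\infty+\frac3\lambda\,\omega_d^{-1}\Bigr)\Bigr]
  +d\left(\int_{B_\lambda^c}\varphi(w)
  \log^2\Bigl[1+\tau+\frac{\tau^2|w|}{\lambda}\Bigr]dw\right)^{1/2}.
\]
\end{thm}

This is a bound on $H(X|Z)$ which, unlike Fano's inequality, does not depend on
the number of labels. Its proof in \cite{MTBMS} uses partitions of the label
set, several estimates for sums over separated points, Jacobian computations,
the unimodality of convolutions, and the varentropy theorem of \cite{FMW}. We
replace these by two short lemmas, which give the stronger
Theorem~\ref{thm:main}.

Shorter routes to Theorem~\ref{thm:tv} than the original one are known. As
\cite{MTBMS} observes, its key estimate is equivalent to the reverse Pinsker
inequality of Verd\'u \cite[Theorem 7]{Ver}, and this is the closest earlier
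work. On that route one bounds $f_i/f$ by $1/p_i$, separates the regions
$f_i\le f$ and $f_i>f$, proves that $x\log x/(x-1)$ is monotone, and converts
$\|f_i-f\|_{TV}$ into $\|f_i-\tilde f_i\|_{TV}$. Binette \cite{Bin} replaces the
monotonicity step by conditional chord bounds. After a change of variable,
\eqref{eq:intro} is the same scalar inequality as Verd\'u's. Our contribution
here is the direct derivation, in which these intermediate steps disappear. For
two components, Lin \cite{Lin} treated equal weights, and Wang
\cite[Section 2]{Wang} recently gave a short proof that reveals whether the
sample came from the common part of the two laws. For more components this
device gives the factor $1-\int\inf_if_i$, which can equal $1$ while
$\mathcal T_f$ is arbitrarily small.

We know of no proof of Theorem~\ref{thm:sep} other than the original one. Ours
combines familiar ideas. Testing $H(X|Z)$ against an auxiliary backward channel
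is standard \cite{BA}, and the split into a typical and an atypical event comes
from Fano's inequality; see \cite{DW} for versions involving distances and
volumes. Surrounding the inputs by disjoint sets of known volume underlies the
Ozarow--Wyner bound \cite{OW} and its extensions \cite{Dyt}. The tail inequality
we need is the ``new better than used'' property of reliability theory
\cite{BP}. Everything needed from these sources is proved below.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:lower} proves
Theorem~\ref{thm:tv}, which bounds $H(X|Z)$ from below.
Section~\ref{sec:upper} bounds $H(X|Z)$ from above and proves
Theorem~\ref{thm:sep}, together with its extension to overlapping components.
Section~\ref{sec:app} specializes to Gaussian noise.

\section{Notation and Preliminaries}\label{sec:notation}

Logarithms are natural, $0\cdot\infty=0$, and $H(t)$ is the binary entropy of
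$t\in[0,1]$. We write $\E[Y;A]$ for $\E[Y\mathbf 1_A]$. The label $X$ takes
countably many values, and labels with $p_i=0$ are discarded. The $f_i$ are
densities with respect to a $\sigma$-finite measure $\gamma$. With the posterior
$p(i|z)=p_if_i(z)/f(z)$, set
\[
  I(X;Z)=\E\log\frac{f_X(Z)}{f(Z)}=\sum_ip_i\int f_i\log\frac{f_i}{f}\,d\gamma,
  \qquad H(X|Z)=\E\log\frac1{p(X|Z)}.
\]
The first expectation is well defined because $f_i\log(f/f_i)\le f$. Adding
$\log(f_X(Z)/f(Z))$ to $-\log f_X(Z)$ and to $-\log p(X|Z)$, and taking
expectations, gives
\begin{equation}\label{eq:identities}
  h(Z)-h(Z|X)=h(f)-\sum_ip_ih(f_i)=I(X;Z),
  \qquad H(X)=H(X|Z)+I(X;Z).
\end{equation}
The second identity holds in $[0,\infty]$. The first holds when the entropies
are finite, and in general we take $I(X;Z)$ as the meaning of the deficit.

We also recall Gibbs' inequality. If $Q\ge0$ is measurable and
$\sum_jQ(j|z)\le1$ for every $z$, then
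\begin{equation}\label{eq:gibbs}
  H(X|Z)\le\E\log\frac1{Q(X|Z)}.
\end{equation}
Indeed, $\log\frac1p\le\log\frac1Q+\frac Qp-1$ and $\E[Q(X|Z)/p(X|Z)]\le1$.

\section{Lower bounds}\label{sec:lower}

A mixture with one component has zero deficit, so we assume that every $p_i<1$.

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
On $\{f_i>0\}$ put $\theta=(1-\tilde f_i/f_i)_+\in[0,1]$. Since
$\tilde f_i/f_i\ge1-\theta$, the weighted arithmetic--geometric mean inequality
gives
\begin{equation}\label{eq:amgm}
  \frac{f}{f_i}=p_i+(1-p_i)\frac{\tilde f_i}{f_i}
  \ \ge\ (1-\theta)+\theta p_i\ \ge\ p_i^{\theta}.
\end{equation}
Hence $f_i\log(f_i/f)\le(f_i-\tilde f_i)_+\log(1/p_i)$. Integrating and
averaging over $i$,
\begin{equation}\label{eq:weighted}
  I(X;Z)\le\sum_i\|f_i-\tilde f_i\|_{TV}\;p_i\log\frac1{p_i}
  \le\mathcal T_f\,H(p).\qedhere
\end{equation}
\end{proof}

Both inequalities in \eqref{eq:amgm} are equalities exactly when $\tilde f_i$
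equals $f_i$ or $0$. In particular, Theorem~\ref{thm:tv} is attained by
$f_i=(1-t)g+tg_i$ whenever the densities $g,g_1,g_2,\dots$ have disjoint
supports, and then $\mathcal T_f=t$.

\section{Upper bounds}\label{sec:upper}

Throughout this section we assume the following.
\begin{enumerate}
\item $W$ is independent of $X$ and has a log-concave density
  $\varphi(w)=\psi(|w|)$ on $\R^d$.
\item $Z=T_X(W)$, where each $T_j$ is $\sqrt\tau$-bi-Lipschitz. We write
  $r_j(z)=|T_j^{-1}(z)|$, so that $r_X(Z)=|W|$.
\item There are $\lambda>0$ and $M\ge1$ such that
  $\#\{j:r_j(z)<\lambda\}\le M$ for every $z$.
\end{enumerate}

The first two assumptions realize the joint law of $(X,Z)$ in
Theorem~\ref{thm:sep}. The third follows from the hypothesis of
\cite[Theorem IV.1]{MTBMS}, namely that for all $i,j$ at most $M$ indices $k$
have $T_{kj}(B_\lambda)\cap T_{ij}(B_\lambda)\ne\emptyset$. To see this, take
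$i=j$ and apply $T_k$. At most $M$ of the sets $T_k(B_\lambda)$ meet any given
$T_j(B_\lambda)$, so no point lies in more than $M$ of them.
Theorem~\ref{thm:sep} is the case $M=1$.

Since an even log-concave function decreases away from the origin, $\psi$ is
non-increasing and $\psi(0)=\|\varphi\|_\infty$. Define $\delta$, $A$ and $R$ by
\[
  \delta=\tail(\lambda),\qquad A=\{|W|\ge\lambda\},\qquad
  \omega_dR^d\|\varphi\|_\infty=1 .
\]
Note that $\PP(A)=\delta$.

\begin{thm}\label{thm:main}
Under assumptions 1)--3),
\[
  H(X|Z)\le\log M+H(\delta)+\delta\bigl(h(W)+\log S\bigr),
  \qquad S:=\|\varphi\|_\infty\Bigl(1+\tau+\frac{\tau R}{\lambda}\Bigr)^d .
\]
\end{thm}

The idea is to give the label $j$ the weight $\psi((r_j(z)-\lambda)_+)$, that
is, the noise profile shifted outward by $\lambda$. The first lemma bounds the
total weight. The second shows that, given $A$, the true label has logarithmic
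cost at most $h(W)$.

\begin{lem}\label{lem:sum}
For every $z$, \ $\sum_j\psi\bigl((r_j(z)-\lambda)_+\bigr)\le MS$.
\end{lem}

\begin{proof}
Let $D_j$ be the open ball with center $T_j(0)$ and radius $\lambda/\sqrt\tau$.
On $D_j$ we have $r_j<\lambda$, so these balls cover no point more than $M$
times. If $r_j(z)\le r$, then $|T_j(0)-z|\le\sqrt\tau\,r$, and $D_j$ lies within
distance $\sqrt\tau\,r+\lambda/\sqrt\tau$ of $z$. Comparing volumes,
\[
  \#\{j:r_j(z)\le r\}\le M\Bigl(1+\frac{\tau r}{\lambda}\Bigr)^d .
\]
For $0<t<\psi(0)$, let $\rho(t)$ be the radius of the ball $\{\varphi>t\}$. A
label of weight greater than $t$ has $r_j(z)\le\lambda+\rho(t)$, and therefore
\[
  \sum_j\psi\bigl((r_j(z)-\lambda)_+\bigr)
  \le M\int_0^{\psi(0)}\Bigl(1+\tau+\frac{\tau\rho(t)}{\lambda}\Bigr)^d dt .
\]
Since $\int_0^{\psi(0)}\omega_d\rho(t)^d\,dt=\int\varphi=1$, the average of
$\rho^d$ over $(0,\psi(0))$ is $R^d$. By Minkowski's inequality in $L^d$, the
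last integral is at most $\psi(0)(1+\tau+\tau R/\lambda)^d=S$.
\end{proof}

\begin{lem}\label{lem:tail}
$\E\bigl[-\log\psi(|W|-\lambda);A\bigr]\le\delta\,h(W)$.
\end{lem}

\begin{proof}
The density $g(r)=d\omega_dr^{d-1}\psi(r)$ of $|W|$ is log-concave on
$(0,\infty)$, so $g(u)g(v+\lambda)\le g(u+\lambda)g(v)$ for $0<u\le v$.
Integrating over $0<u\le s<v$ gives
\[
  \bigl(1-\tail(s)\bigr)\tail(s+\lambda)
  \le\bigl(\delta-\tail(s+\lambda)\bigr)\tail(s),
  \qquad\text{that is,}\qquad \tail(s+\lambda)\le\delta\,\tail(s).
\]
If $\delta>0$, the law of $|W|-\lambda$ given $A$ is thus stochastically
dominated by the law of $|W|$. The claim follows because $-\log\psi$ is
non-decreasing and $\E[-\log\psi(|W|)]=h(W)$. If $\delta=0$, both sides vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
  Q(j|z)=\frac{1-\delta}{M}\,\mathbf 1\{r_j(z)<\lambda\}
  +\frac{\delta}{MS}\,\psi\bigl((r_j(z)-\lambda)_+\bigr).
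\]
By assumption 3) and Lemma~\ref{lem:sum}, $\sum_jQ(j|z)\le1$. Apply
\eqref{eq:gibbs}, keeping only the first term of $Q(X|Z)$ on $A^c$ and only the
second on $A$:
\[
  H(X|Z)\le(1-\delta)\log\frac{M}{1-\delta}+\delta\log\frac{MS}{\delta}
  +\E\bigl[-\log\psi(|W|-\lambda);A\bigr].
\]
Lemma~\ref{lem:tail} completes the proof.
\end{proof}

It remains to compare this bound with the constant of \cite{MTBMS}. For
$\varepsilon>0$ and $b\ge0$, let
$L_\varepsilon=\log\bigl(1+(\varepsilon\tau+\tau^2|W|)/\lambda\bigr)$ and
\[
  \tilde C(\varepsilon,b)=(M-1)\bigl(1-\tail(\lambda\tau)\bigr)
  +\delta\bigl(M+h(W)\bigr)+\sqrt{d\delta}
  +\delta\log\bigl[\tau^dM(\|\varphi\|_\infty+b)\bigr]
  +d\sqrt{\delta\,\E[L_\varepsilon^2;A]} .
\]

\begin{coro}\label{cor:const}
We have $H(X|Z)\le\tilde C(\varepsilon,b)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\varepsilon=\lambda$, and $b\ge0$ is arbitrary;
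\item[(b)] $\varepsilon>0$ is arbitrary, and $b=(3/\varepsilon)^d\omega_d^{-1}$.
\end{enumerate}
\end{coro}

\begin{proof}
For every $s>0$,
\begin{equation}\label{eq:S}
  \log S\le\log\|\varphi\|_\infty+d\log\max\{1,R/s\}
  +d\log\Bigl(1+\tau+\frac{\tau s}{\lambda}\Bigr).
\end{equation}
We claim that in both cases
\begin{equation}\label{eq:claim}
  H(\delta)+\delta\log S\le\delta+\delta\log\frac1\delta
  +\delta\log(\|\varphi\|_\infty+b)+d\,\E[L_\varepsilon;A].
\end{equation}

In case (a), take $s=|W|$ and integrate \eqref{eq:S} over $A$. The variable
$U=1-\tail(|W|)$ is uniform on $(0,1)$, and $A=\{U\ge1-\delta\}$ up to a null
set. Since $\PP(|W|\le r)\le(r/R)^d$, we have $\max\{1,R/|W|\}^d\le1/U$. The
middle term of \eqref{eq:S} therefore contributes at most
\[
  \int_{1-\delta}^1\log\frac1u\,du=\delta+\delta\log\frac1\delta-H(\delta).
\]
The last term of \eqref{eq:S} is at most $dL_\lambda$, and \eqref{eq:claim}
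follows.

In case (b), take $s=\varepsilon$. The first two terms of \eqref{eq:S} add up to
$\log\max\{\|\varphi\|_\infty,\varepsilon^{-d}\omega_d^{-1}\}
\le\log(\|\varphi\|_\infty+b)$, and on $A$ the last is at most $dL_\varepsilon$.
Together with $H(\delta)\le\delta+\delta\log(1/\delta)$, this gives
\eqref{eq:claim}.

Now insert \eqref{eq:claim} into Theorem~\ref{thm:main}. We have
$\delta\log(1/\delta)\le\sqrt\delta\le\sqrt{d\delta}$ and $\tau^dM\ge1$, while
$\E[L_\varepsilon;A]\le\sqrt{\delta\,\E[L_\varepsilon^2;A]}$ by Cauchy--Schwarz.
Finally,
\[
  \log M+\delta\le(M-1)(1-\delta)+M\delta
  \le(M-1)\bigl(1-\tail(\lambda\tau)\bigr)+M\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Apply case (a) with $M=1$ and $b=(3/\lambda)\omega_d^{-1}$, and use
\eqref{eq:identities}.
\end{proof}

\subsection{Commentary on Theorem~\ref{thm:main}}

The version for general $M$ in \cite[Theorem IV.1]{MTBMS} is printed with
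$b=(3/\varepsilon)\omega_d^{-1}$ and an unspecified $\varepsilon$, which its
proof sets equal to $\lambda$. The estimates in that proof give
$(3/\varepsilon)^d$ in place of $3/\varepsilon$. Case (a) covers
$\varepsilon=\lambda$ with either exponent, and case (b) covers every
$\varepsilon$ with the exponent $d$.

Theorem~\ref{thm:main} also improves the order of the bound. Let $M=1$, fix $W$
and $\tau$, and let $\lambda\to\infty$. The new bound is
$\delta\log(1/\delta)+O(\delta)$, whereas $\tilde C\ge\sqrt{d\delta}$ because
$h(W)\ge-\log\|\varphi\|_\infty$. For general $M$, the term of order $M-1$ is
replaced by $\log M$. The latter cannot be lowered, as $M$ identical and equally
likely components show.

\section{Applications}\label{sec:app}

Gaussian noise receives a separate, sharper treatment in
\cite[Section V]{MTBMS}. The scalar estimate used there for hypothesis testing,
channel capacity and bit erasure follows directly from Theorem~\ref{thm:main}.

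\begin{coro}\label{cor:gauss}
Let $X$ take real values at mutual distances at least $2\lambda$, and let
$W\sim N(0,\sigma^2)$ be independent of $X$. With $t=\lambda/\sigma$ and
$\delta=\PP(|W|>\lambda)$,
\[
  H(X|X+W)\le\delta\left[\frac{t^2}2+t\sqrt{\frac2\pi}+\frac32
  +\log\Bigl(2+\frac1t\sqrt{\frac\pi2}\Bigr)\right].
\]
\end{coro}

\begin{proof}
Here $d=\tau=M=1$, $R=\sigma\sqrt{\pi/2}$ and
$h(W)+\log\|\varphi\|_\infty=\frac12$. For a standard normal $G$, a shift of the
integration variable and Jensen's inequality give
\[
  \delta=e^{-t^2/2}\,\E e^{-t|G|}\ge e^{-t^2/2-t\sqrt{2/\pi}}.
\]
Now use $H(\delta)\le\delta(1+\log(1/\delta))$ in Theorem~\ref{thm:main}.
\end{proof}

Since $t\sqrt{2/\pi}\le t^2/2+1/\pi$, this implies the bound
$\delta\,[\,t^2+3+\log(3+9\sqrt{\pi/2}/t)\,]$ of \cite[Corollary V.2]{MTBMS}.

\section{Conclusions}

Both bounds of \cite{MTBMS} on the concavity deficit have elementary proofs. The
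total variation bound is the integral of one pointwise inequality. The bound for
separated components is Gibbs' inequality for a backward channel built from the
shifted noise profile. The second proof uses log-concavity only through the
monotonicity of that profile and the inequality
$\tail(s+\lambda)\le\tail(s)\tail(\lambda)$, and it gives a smaller error term
in closed form.

\end{document}
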